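\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Long-wave instability of shear layers]{A Short Proof of the Long-Wave Instability of Shear Layers for the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Wang, Wu and Zhang on unstable long waves for the two-dimensional compressible Euler equations. The theorem covers a general shear layer when the Mach number $m$ is below $\sqrt2$, and the layer $\tanh Y$ when $m\geq\sqrt2$. We reduce the spectral problem to a scalar Riccati equation and solve it on a contour that avoids the critical point. One contraction argument, valid for every $m>0$, gives an exact dispersion relation that is holomorphic in the wavenumber $\alpha$ and the phase speed $c$. The growth rates of order $\alpha$, $\alpha^{4/3}$ and $\alpha^2$ then follow from the implicit function theorem. The proof also shows that $c$ is a convergent power series in $\alpha$, or in $\alpha^{1/3}$ when $m=\sqrt2$.
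\end{abstract}

\maketitle

\section{Introduction}

We consider the isentropic Euler equations in the plane,
\[
\partial_t\rho^e+\nabla\cdot(\rho^eU^e)=0,\qquad
\rho^e(\partial_tU^e+U^e\cdot\nabla U^e)+\nabla P(\rho^e)=0,
\]
near a shear layer $\rho^e=1$, $U^e=(U_s(Y),0)$ with $U_s(\pm\infty)=\pm1$. In terms of the Mach number $m=P'(1)^{-1/2}$, the linearized equations read
\begin{equation}\label{eq:lin}
\left\{
\begin{aligned}
&(\partial_t+U_s\partial_X)\varrho+\nabla\cdot U=0,\\
&(\partial_t+U_s\partial_X)U+(U_s'U_2,0)+m^{-2}\nabla\varrho=0,
\end{aligned}
\right.
\end{equation}
with $U_2\to0$ as $Y\to\pm\infty$. A normal mode
\begin{equation}\label{eq:mode}
(\varrho,U_1,U_2)=(\rho,u,v)(Y)e^{\ii\alpha(X-ct)}+\mathrm{c.c.},\qquad \alpha>0,\quad c=c_r+\ii c_i,
\end{equation}
solves this problem provided that
\begin{equation}\label{eq:spec}
\left\{
\begin{aligned}
&\ii\alpha(U_s-c)\rho+\ii\alpha u+v'=0,\\
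&\ii\alpha(U_s-c)u+U_s'v+\ii\alpha m^{-2}\rho=0,\\
&\ii\alpha(U_s-c)v+m^{-2}\rho'=0,\\
&v(\pm\infty)=0.
\end{aligned}
\right.
\end{equation}
The mode is unstable if $c_i>0$, and its growth rate is then $\alpha c_i$.

\medskip

For incompressible flows, the study of such modes goes back to Rayleigh \cite{Ray}. Drazin and Howard \cite{DH} developed the long-wave expansion for unbounded flows, in which a shear layer behaves at leading order like a vortex sheet. Rigorous sufficient conditions for instability can be found in Z.~Lin \cite{ZLin} and Kumar--O\.za\'nski \cite{KO}.

\medskip

In a compressible fluid, the vortex sheet has no growing two-dimensional mode when $m>\sqrt2$ (Miles \cite{Miles}). Its linear and nonlinear stability in that range were proved by Coulombel and Secchi \cite{CS1,CS2}. Smooth layers behave differently. Following Blumen \cite{Blu}, Blumen, Drazin and Billings \cite{BDB} found by numerical computation and formal asymptotics that the layer $\tanh Y$ is unstable at every Mach number. See \cite{MGH} for long-wave asymptotics in a related shallow-water problem.

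\medskip

The work closest to ours is that of C.~Wang, Y.~Wang, W.~Wu and Z.~Zhang \cite{WWWZ}, who established the long-wave instability for all $m>0$ as a theorem. They expand the half-line solutions of the compressible Rayleigh equation in series, and control logarithmic losses near the critical point $U_s=c_r$ and the sonic points $U_s=c_r\pm1/m$. They then compute the Wronskian to second order and find its zeros by a separate iteration in each of three ranges of $m$. The purpose of this paper is to prove their theorem without these steps.

\medskip

We assume that $U_s\in C^2(\R)$ is real-valued and that, for some $\theta>0$,
\begin{equation}\label{eq:SA}
\sup_{\pm Y\geq0}e^{\theta|Y|}\big|\partial_Y^k(U_s(Y)\mp1)\big|<\infty,\qquad k=0,1,2.
\end{equation}
The profile $\tanh Y$ satisfies \eqref{eq:SA} with $\theta=2$. The result is as follows.

\begin{theorem}\label{thm:main}
Let $m>0$. If $m<\sqrt2$, let $U_s$ be any profile satisfying \eqref{eq:SA}. If $m\geq\sqrt2$, let $U_s(Y)=\tanh Y$. There is $\alpha_0>0$ such that for each $0<\alpha<\alpha_0$ there is $c=c(\alpha)$, with $c_i>0$, for which \eqref{eq:spec} has a non-trivial solution
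\[
(\rho,u,v)\in W^{1,\infty}(\R)\times W^{1,\infty}(\R)\times W^{2,\infty}(\R).
\]
Thus \eqref{eq:mode} is a growing solution of \eqref{eq:lin}. The phase speed behaves as follows.
\begin{enumerate}
\item If $0<m<\sqrt2$, then
\[
c(\alpha)=\ii\sigma(m)+O(\alpha),\qquad
\sigma(m)=\Big(\frac{\sqrt{4m^2+1}-m^2-1}{m^2}\Big)^{1/2}>0.
\]
\item If $m=\sqrt2$, then
\[
c(\alpha)=e^{\pi\ii/6}\Big(\frac\alpha3\Big)^{1/3}+O(\alpha^{2/3}).
\]
\item If $m>\sqrt2$, then $c(\alpha)=c_*+K_m\alpha+O(\alpha^2)$, where
\begin{align*}
c_*&=\Big(\frac{m^2+1-\sqrt{4m^2+1}}{m^2}\Big)^{1/2}\in(0,1),\\
K_m&=\frac{1-c_*^2}{8c_*^2\sqrt{4m^2+1}}
\Big[2\pi c_*+\ii\Big(4+2c_*\log\frac{1+c_*}{1-c_*}\Big)\Big].
\end{align*}
In particular, $\re K_m>0$ and $\im K_m>0$.
\end{enumerate}
Moreover, $c(\alpha)$ is a convergent power series in $\alpha$ in cases (1) and (3), and in $\alpha^{1/3}$ in case (2).
\end{theorem}

\begin{remark}
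Theorem \ref{thm:main} contains \cite[Theorem 1.1]{WWWZ}. That theorem also assumes $U_s(0)=0$ and $U_s'>0$, and it states the remainders in (2) and (3) as $o(\alpha^{1/3})$ and $o(\alpha)$.
\end{remark}

\begin{remark}
The devices we combine are classical. Riccati forms of the inviscid stability equation were used by Lees and Reshotko \cite{LR} and by Michalke \cite{Mic}. Passing below the critical point is C.~C.~Lin's rule \cite{CCLin}. Solving on a half-line in an exponentially weighted space, so as to continue the solution analytically in the parameters, is the idea of the gap lemma \cite{GZ,KS}. The matching of two half-line solutions, the polynomial $P_m$ below, and the substitution that evaluates the integral in Lemma \ref{lem:xi} all appear in \cite{WWWZ}. We use no result of these papers in the proof.
\end{remark}

\noindent{\bf Notations:}
\begin{itemize}
\item The constant $C$ may depend on $m$ and $U_s$, but not on $\alpha$, $c$ or $Y$.
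\item $w=U_s(Y)-c$ and $w_\pm=\pm1-c$.
\item $\mu=\sqrt{4m^2+1}$ and $P_m(c)=m^2(1-c^2)^2-2(1+c^2)$.
\item $c_0$ stands for $\ii\sigma(m)$, $0$ or $c_*$ according as $m<\sqrt2$, $m=\sqrt2$ or $m>\sqrt2$. In all cases $m^2c_0^2=m^2+1-\mu$.
\end{itemize}

\section{Sketch of the proof}

We work with $p=m^{-2}\rho$ and $q=v/w$ in place of the stream function. Eliminating $u$ from \eqref{eq:spec} gives
\begin{equation}\label{eq:pq}
p'=-\ii\alpha w^2q,\qquad q'=\ii\alpha(w^{-2}-m^2)p.
\end{equation}
The sonic points are regular points of this system. The ratio $r=q/p$ satisfies the Riccati equation
\begin{equation}\label{eq:ric}
r'=\ii\alpha F(Y,c,r),\qquad F(Y,c,r)=w^2r^2+w^{-2}-m^2,
\end{equation}
whose whole right-hand side carries the small factor $\alpha$.

We solve \eqref{eq:ric} on the two halves of a contour $\Gamma$ on which $w$ stays away from zero for all $c$ near $c_0$. The two solutions start from equilibria $a_\pm(c)$ at $\pm\infty$, and they join exactly when
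\[
a_+(c)-a_-(c)=\ii\alpha\int_\Gamma F\,dY.
\]
Multiplied by a non-vanishing factor, this becomes
\begin{equation}\label{eq:disp}
cP_m(c)=\alpha H(\alpha,c),
\end{equation}
where $H$ is holomorphic in a full neighborhood of $(0,c_0)$ in $\C^2$. The point $c_0$ is a simple zero of $cP_m(c)$ if $m\neq\sqrt2$, and a triple zero if $m=\sqrt2$. So the only further information needed is the number $H(0,c_0)$ for $m\geq\sqrt2$, and this is an elementary integral.

Section \ref{sec:ric} sets up the half-line problems and Section \ref{sec:disp} derives \eqref{eq:disp}. The one estimate of the paper is proved in Section \ref{sec:fix}, and \eqref{eq:disp} is solved in Section \ref{sec:solve}.

\section{The Riccati equation}\label{sec:ric}

We first check that it is enough to solve \eqref{eq:pq}.

\begin{lemma}\label{lem:red}
Let $\alpha>0$ and $c_i>0$. Let $(p,q)$ be a non-trivial solution of \eqref{eq:pq} on $\R$ that tends to zero at $\pm\infty$. Then
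\[
\rho=m^2p,\qquad u=\frac{\ii}{\alpha}U_s'q-\frac pw,\qquad v=wq
\]
is a non-trivial solution of \eqref{eq:spec} in $W^{1,\infty}\times W^{1,\infty}\times W^{2,\infty}$.
\end{lemma}

\begin{proof}
After substitution, the left-hand sides of the three equations in \eqref{eq:spec} are
\[
w\big[q'-\ii\alpha(w^{-2}-m^2)p\big],\qquad 0,\qquad p'+\ii\alpha w^2q,
\]
so all three vanish. Since $|w|\geq c_i$, \eqref{eq:SA} gives $w,w^{-1}\in W^{2,\infty}$ and $U_s'\in W^{1,\infty}$. As $p$ and $q$ are bounded, \eqref{eq:pq} gives $p,q\in W^{2,\infty}$. The stated regularity follows, and $v(\pm\infty)=0$.
\end{proof}

The limits of \eqref{eq:ric} at $Y=\pm\infty$ have the equilibria
\begin{equation}\label{eq:a}
a_\pm(c)=\frac{\kappa_\pm(c)}{w_\pm^2},\qquad \kappa_\pm(c)=(m^2w_\pm^2-1)^{1/2},
\end{equation}
where we take the principal square root. They satisfy
\begin{equation}\label{eq:equil}
w_\pm^2a_\pm^2+w_\pm^{-2}=m^2.
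\end{equation}

\begin{lemma}\label{lem:c0}
We have $|c_0|<1$, $P_m(c_0)=0$ and $P_m'(c_0)=-4\mu c_0$. Near $c_0$ the functions $\kappa_\pm$ are holomorphic with $\re\kappa_\pm>0$, and
\[
a_+(c_0)=a_-(c_0)=\frac1{1-c_0^2}.
\]
\end{lemma}

\begin{proof}
From $m^2(1-c_0^2)=\mu-1$ and $4m^2=\mu^2-1$ we get
\[
1-c_0^2=\frac4{\mu+1},\qquad c_0^2=\frac{\mu-3}{\mu+1}\in(-1,1).
\]
In particular $c_0^2$ has the sign of $m-\sqrt2$. The values of $P_m$ and $P_m'$ at $c_0$ are read off from
\[
P_m(c)=(1-c^2)\big[m^2(1-c^2)+2\big]-4,\qquad P_m'(c)=-4c\big[m^2(1-c^2)+1\big].
\]
Since $P_m(c_0)=0$, we have $m^2=2(1+c_0^2)/(1-c_0^2)^2$. Hence
\[
m^2(1\mp c_0)^2-1=\Big(\frac{1\mp c_0}{1\pm c_0}\Big)^2,
\qquad
\re\frac{1\mp c_0}{1\pm c_0}=\frac{1-|c_0|^2}{|1\pm c_0|^2}>0.
\]
So at $c_0$ the radicand in \eqref{eq:a} lies off $(-\infty,0]$, and $\kappa_\pm(c_0)=(1\mp c_0)/(1\pm c_0)$. This gives the remaining claims.
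\end{proof}

Next we choose the contour
\[
\Gamma=\{\tau-\ii h(\tau):\tau\in\R\},\qquad \Gamma_\pm=\Gamma\cap\{\pm\re Y\geq0\},
\]
oriented from left to right. If $m<\sqrt2$, we take $h=0$, so that $\Gamma=\R$ and $|U_s-c_0|\geq\sigma(m)$ on $\Gamma$. If $m\geq\sqrt2$, let $Y_*\in\R$ solve $\tanh Y_*=c_0$, and fix $h\in C_c^\infty(\R)$ with $0\leq h\leq1$ and $h(Y_*)>0$. Recall that $\tanh$ is holomorphic for $|\im Y|<\pi/2$, with
\begin{equation}\label{eq:tanh}
\im\tanh(x+\ii y)=\frac{\sin2y}{\cosh2x+\cos2y}.
\end{equation}
Thus $\im U_s<0$ at the non-real points of $\Gamma$, while the real points of $\Gamma$ do not include $Y_*$. So $U_s\neq c_0$ on $\Gamma$. As $U_s(\pm\infty)\neq c_0$, we again have $\inf_\Gamma|U_s-c_0|>0$.

We can therefore fix a small open disc $\mathbb D\subset\{|c|<1\}$, centered at $c_0$, on which $\kappa_\pm$ are holomorphic, $\re\kappa_\pm>0$, $a_++a_-\neq0$, and
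\begin{equation}\label{eq:bounds}
|a_\pm|+|w|+|w|^{-1}\leq C,\qquad |w-w_\pm|\leq Ce^{-\theta|\re Y|}
\qquad(Y\in\Gamma_\pm,\ c\in\mathbb D).
\end{equation}
The last bound follows from \eqref{eq:SA}, because $\Gamma$ is real outside a compact set.

From now on integrals in $Y$ are taken along $\Gamma$, and for a function on $\Gamma$ the prime means $(1-\ii h'(\tau))^{-1}d/d\tau$. Let $B_\pm$ be the Banach space of continuous functions on $\Gamma_\pm$ with finite norm
\[
\|f\|_\pm=\sup_{Y\in\Gamma_\pm}e^{\theta|\re Y|}|f(Y)|.
\]
The following proposition is proved in Section \ref{sec:fix}. In it $\alpha$ is complex, and $c_i$ may have either sign.

\begin{proposition}\label{pro:half}
There is $\alpha_1>0$ such that for every $(\alpha,c)$ in
\[
\mathbb H=\{\alpha\in\C:|\alpha|<\alpha_1\}\times\mathbb D
\]
there are functions $r_\pm\in a_\pm(c)+B_\pm$ with $\|F(\cdot,c,r_\pm)\|_\pm\leq C$ and
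\begin{equation}\label{eq:int}
r_\pm(Y)=a_\pm(c)+\ii\alpha\int_{\pm\infty}^YF(Z,c,r_\pm(Z))\,dZ,\qquad Y\in\Gamma_\pm.
\end{equation}
For each $Y\in\Gamma_\pm$, the value $r_\pm(Y)$ is holomorphic in $(\alpha,c)\in\mathbb H$.
\end{proposition}

\section{Dispersion relation of the Riccati equation}\label{sec:disp}

For $(\alpha,c)\in\mathbb H$, define
\begin{align}
J(\alpha,c)&=\int_{\Gamma_-}F(Y,c,r_-)\,dY+\int_{\Gamma_+}F(Y,c,r_+)\,dY,\label{eq:J}\\
H(\alpha,c)&=\frac\ii4(1-c^2)^4\big(a_+(c)+a_-(c)\big)J(\alpha,c).\label{eq:H}
\end{align}
The integrands in \eqref{eq:J} are holomorphic in $(\alpha,c)$ and bounded by $Ce^{-\theta|\re Y|}$. Hence $H$ is holomorphic on $\mathbb H$.

\begin{proposition}\label{pro:disp}
Suppose that $(\alpha,c)\in\mathbb H$ satisfies \eqref{eq:disp}, with $\alpha>0$ and $c_i>0$. Then \eqref{eq:spec} has a non-trivial solution in $W^{1,\infty}\times W^{1,\infty}\times W^{2,\infty}$.
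\end{proposition}

\begin{proof}
\emph{Step 1: matching.} By \eqref{eq:equil},
\[
a_+^2-a_-^2=(w_+^{-2}-w_-^{-2})(m^2-w_+^{-2}-w_-^{-2})=\frac{4cP_m(c)}{(1-c^2)^4}.
\]
Let $Y_0=-\ii h(0)$ be the common endpoint of $\Gamma_\pm$. By \eqref{eq:int},
\[
r_+(Y_0)-r_-(Y_0)=a_+-a_--\ii\alpha J
=\frac{4\,[cP_m(c)-\alpha H(\alpha,c)]}{(1-c^2)^4(a_++a_-)}=0.
\]
So $r_+$ and $r_-$ join to a bounded $C^1$ solution $r$ of \eqref{eq:ric} on $\Gamma$. Differentiation shows that
\[
p(Y)=\exp\Big(-\ii\alpha\int_{Y_0}^Yw^2r\,dZ\Big),\qquad q=rp
\]
solve \eqref{eq:pq} along $\Gamma$.

\smallskip
\emph{Step 2: decay.} The two ends of $\Gamma$ are real, and there
\[
(\log|p|)'=\alpha\im(w^2r)\longrightarrow\alpha\im\kappa_\pm\qquad\text{as }Y\to\pm\infty.
\]
Taking the imaginary part of $\kappa_\pm^2=m^2w_\pm^2-1$ gives
\[
\re\kappa_\pm\,\im\kappa_\pm=\mp m^2(1\mp c_r)c_i.
\]
Since $\re\kappa_\pm>0$, $|c_r|<1$ and $c_i>0$, we obtain $\im\kappa_+<0<\im\kappa_-$. Thus $p$ and $q$ decay exponentially at both ends. If $m<\sqrt2$, then $\Gamma=\R$ and Lemma \ref{lem:red} finishes the proof.

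\smallskip
\emph{Step 3: return to the real line when $m\geq\sqrt2$.} The strip
\[
\Sigma=\{-\pi/2<\im Y<\arctan c_i\}
\]
contains both $\Gamma$ and $\R$. The right-hand side of \eqref{eq:tanh} is at most $0$ for $-\pi/2<y\leq0$, and at most $\tan y$ for $0\leq y<\pi/2$. Hence $\im w<0$ in $\Sigma$, and the coefficients of \eqref{eq:pq} are holomorphic there.

A linear system with holomorphic coefficients on a simply connected domain has a holomorphic solution on the whole domain with any prescribed value at one point \cite[Chapter 3]{CL}. Take the solution of \eqref{eq:pq} on $\Sigma$ that equals $(p,q)$ at $Y_0$. By uniqueness for the initial value problem along $\Gamma$, it equals $(p,q)$ on all of $\Gamma$. Its restriction to $\R$ therefore agrees with $(p,q)$ for large $|Y|$. This restriction is non-trivial and decays, so Lemma \ref{lem:red} applies.
\end{proof}

\section{The proof of Proposition \ref{pro:half}}\label{sec:fix}

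Fix a sign and write $r_\pm=a_\pm+s$. Then \eqref{eq:int} is the fixed point equation $s=Ts$, where
\[
(Ts)(Y)=\ii\alpha\int_{\pm\infty}^YN(s)\,dZ,\qquad N(s)=F(\cdot,c,a_\pm+s).
\]
By \eqref{eq:equil},
\[
N(s)=(w^2-w_\pm^2)\big(a_\pm^2-w^{-2}w_\pm^{-2}\big)+w^2s\,(2a_\pm+s).
\]
So, by \eqref{eq:bounds}, all $s,\tilde s$ in the closed unit ball of $B_\pm$ satisfy
\[
\|N(s)\|_\pm\leq C,\qquad \|N(s)-N(\tilde s)\|_\pm\leq C\|s-\tilde s\|_\pm,
\]
uniformly for $c\in\mathbb D$. Integrating the exponential weight gives
\[
\Big\|\int_{\pm\infty}^Yf\,dZ\Big\|_\pm\leq\theta^{-1}\sup|1-\ii h'|\,\|f\|_\pm.
\]
Hence there is $\alpha_1>0$, independent of $c\in\mathbb D$, such that for $|\alpha|<\alpha_1$ the map $T$ sends the unit ball to itself with Lipschitz constant at most $1/2$. The iterates $s_n=T^n0$ converge to a fixed point $s$, with $\|s_n-s\|_\pm\leq2^{-n}$ on all of $\mathbb H$.

By induction, each $s_n(Y)$ is holomorphic in $(\alpha,c)$, since it is the integral of a holomorphic family bounded by $Ce^{-\theta|\re Z|}$. The uniform limit $s(Y)$ is then holomorphic as well. \qed

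\section{Solution of the dispersion relation}\label{sec:solve}

We use the holomorphic implicit function theorem in the following form. If $G(\varepsilon,z)$ is holomorphic near $(0,z_0)\in\C^2$, with $G(0,z_0)=0$ and $\partial_zG(0,z_0)\neq0$, then $G(\varepsilon,z(\varepsilon))=0$ for a function $z(\varepsilon)$ holomorphic near $0$ with $z(0)=z_0$.

\subsection{The case $m<\sqrt2$}

For any $m\neq\sqrt2$, Lemma \ref{lem:c0} shows that $cP_m(c)$ vanishes at $c_0$ with derivative $-4\mu c_0^2\neq0$. Therefore \eqref{eq:disp} has a solution $c(\alpha)$ that is holomorphic near $\alpha=0$. Differentiating \eqref{eq:disp} at $\alpha=0$, we find
\begin{equation}\label{eq:simple}
c(\alpha)=c_0-\frac{H(0,c_0)}{4\mu c_0^2}\,\alpha+O(\alpha^2).
\end{equation}
For $m<\sqrt2$ this gives $c(\alpha)=\ii\sigma(m)+O(\alpha)$.

\subsection{The value of $H(0,c_0)$ when $m\geq\sqrt2$}

\begin{lemma}\label{lem:xi}
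For $m\geq\sqrt2$ and $U_s=\tanh Y$,
\[
H(0,c_0)=-\frac\ii2(1-c_0^2)\,\xi,\qquad
\xi=4+2c_0\log\frac{1+c_0}{1-c_0}-2\pi\ii c_0.
\]
\end{lemma}

\begin{proof}
Take $\alpha=0$ and $c=c_0\in[0,1)$. By \eqref{eq:int} and Lemma \ref{lem:c0}, both $r_+$ and $r_-$ equal the constant $(1-c^2)^{-1}$. We have $w_+^2w_-^2=(1-c^2)^2$, and $P_m(c)=0$ says that $w_+^2+w_-^2=m^2(1-c^2)^2$. Therefore
\[
(1-c^2)^2F=\frac{(w^2-w_+^2)(w^2-w_-^2)}{w^2}
=-\Big(1-\frac{2c}w-\frac{1-c^2}{w^2}\Big)w'.
\]
In the second equality we used
\[
(w-w_+)(w-w_-)=U_s^2-1=-w',\qquad (w+w_+)(w+w_-)=w^2-2cw-(1-c^2).
\]
As $Y$ runs along $\Gamma$, the point $w$ runs from $-1-c$ to $1-c$ in $\{\im w\leq0\}\setminus\{0\}$. Choosing $\arg w\in[-\pi,0]$, we get
\[
(1-c^2)^2J(0,c)=-\Big[w-2c\log w+\frac{1-c^2}w\Big]_{w=-1-c}^{w=1-c}=-\xi.
\]
The claim follows from \eqref{eq:H}, since $a_++a_-=2/(1-c^2)$.
\end{proof}

\subsection{The case $m=\sqrt2$}

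Here $c_0=0$ and $cP_m(c)=-6c^3+2c^5$, and Lemma \ref{lem:xi} gives $H(0,0)=-2\ii$. Put $\alpha=3\delta^3$ and $c=\delta z$. For $\delta\neq0$, \eqref{eq:disp} becomes
\[
z^3-\tfrac13\delta^2z^5+\tfrac12H(3\delta^3,\delta z)=0.
\]
The left-hand side is holomorphic near $(\delta,z)=(0,e^{\pi\ii/6})$. At $\delta=0$ it equals $z^3-\ii$, which has a simple zero at $e^{\pi\ii/6}$. We obtain a holomorphic solution $z(\delta)=e^{\pi\ii/6}+O(\delta)$. With $\delta=(\alpha/3)^{1/3}>0$, this gives
\[
c(\alpha)=\delta z(\delta)=e^{\pi\ii/6}\Big(\frac\alpha3\Big)^{1/3}+O(\alpha^{2/3}).
\]

\subsection{The case $m>\sqrt2$}

Now $c_0=c_*\in(0,1)$. By Lemma \ref{lem:xi}, the coefficient of $\alpha$ in \eqref{eq:simple} is
\[
\frac{(1-c_*^2)\,\ii\xi}{8\mu c_*^2}
=\frac{1-c_*^2}{8\mu c_*^2}\Big[2\pi c_*+\ii\Big(4+2c_*\log\frac{1+c_*}{1-c_*}\Big)\Big]=K_m.
\]
Its real and imaginary parts are positive because $0<c_*<1$.

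\begin{proof}[Proof of Theorem \ref{thm:main}]
In each of the three cases we have found a solution $c(\alpha)$ of \eqref{eq:disp} with the stated expansion. It is holomorphic near zero as a function of $\alpha$, or of $\alpha^{1/3}$ when $m=\sqrt2$. The expansions show that $(\alpha,c(\alpha))\in\mathbb H$ and $c_i(\alpha)>0$ for all small $\alpha>0$. Proposition \ref{pro:disp} then provides the required solution of \eqref{eq:spec}.
\end{proof}

\end{document}
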